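\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{step}{Step}
\newenvironment{pf}{\par\noindent{\sl Proof:}\enspace}{\hfill Q.E.D.\par\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{l_{\rm mov}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}

\title{Termination for Lengths of Moving Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Minimal Model Program attaches several numbers to a log canonical (lc) pair:
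discrepancies, thresholds, and lengths of extremal rays. Shokurov pointed out
analogies among them and asked whether lengths satisfy the ascending chain
condition (ACC), see \cite{FI}. For an lc Fano pair $(X,B)$ put
$$l(X,B)=\min_C\,\bigl(-(K_X+B)\cdot C\bigr),$$
where $C$ runs over all curves on $X$. Let $\lm(X,B)$ be the same minimum over
the \emph{moving} curves, those whose deformations cover $X$.

Fujino and Ishitsuka \cite[Conjecture 1.3]{FI} conjectured that the numbers
$l(X,0)$ satisfy the ACC when $X$ is $\Q$-factorial, of Picard number one and of
fixed dimension. The corresponding statement for Fano indices is proved in
\cite{HMX}. For lengths, the results in the literature known to us are these.

\begin{thm}[\cite{FI}, \cite{Ma}]
The conjecture holds for toric varieties and for surfaces.
\end{thm}

Fix a dimension $n$ and a set $I\subset[0,1]\cap\Q$ satisfying the descending
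chain condition (DCC). Consider all $n$-dimensional lc Fano pairs with
coefficients in $I$. They may have any Picard number and need not be
$\Q$-factorial. We establish the ACC for two sets:
\begin{enumerate}
\item (Theorem \ref{acc}) the numbers $\lm(X,B)$ for the pairs with
$l(X,B)\ge\eps$, where $\eps>0$ is fixed;
\item (Corollary \ref{lengths}) the numbers $l(X,B)$ for the pairs whose length
is attained by a moving curve, or more generally for which $\lm/l$ has bounded
denominator.
\end{enumerate}
Thus Shokurov's question has a positive answer, in every dimension, for all
extremal rays whose length is attained by a moving curve
(Corollary \ref{rays}).

We do not prove the full conjecture of Fujino and Ishitsuka. The case that
remains is the one where the shortest curves stay in a proper subvariety and
$\lm/l$ has unbounded denominator. In the generality considered here the
hypotheses in (i) and (ii) cannot be removed, as Examples \ref{ex1} and
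\ref{ex2} show.

The varieties in (i) do not form a bounded family; already the planes
$\PP(1,1,m)$ have $l=\lm=1+2/m$. We show that the moving curves of small degree
lie in the fibres of a rational fibration, that these fibres have bounded
resolutions, and that the new boundary coefficients appearing on them tend to $1$
(Theorem \ref{global}). The main tool is Theorem \ref{local}, which resolves a
rational map on a bounded model. Its closest predecessor is Birkar's theorem on
descent of nef divisors \cite{Bi}. That theorem assumes a bounded Cartier index,
which we do not have, and we use a lower bound for the degrees of curves in its
place.

\section{Definitions and known facts}

The ground field is $\mathbb C$. Varieties are projective and curves are
integral. The standard results on pairs and on multiplier ideals that we use are
in \cite{KM}, \cite{Ko} and \cite{La}.

\subsection{Basics}

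We write $a(E,X,B)$ for the log discrepancy of a divisor $E$ over $X$, and omit
$B$ if it is zero. For $\Q$-divisors, $D_1\preceq D_2$ means that $D_2-D_1$ is
$\Q$-linearly equivalent to an effective $\Q$-divisor. An ample divisor and its
pull-backs are denoted by the same letter.

\begin{dfn}
A {\bf polarized variety} $(X,H)$ is a normal variety with an ample $\Q$-Cartier
$\Q$-divisor. An {\bf lc Fano pair} is an lc pair $(X,B)$ for which
$H=-(K_X+B)$ is ample. It is always polarized by this $H$.
\end{dfn}

\begin{dfn}
A curve on $X$ is {\bf moving} if it belongs to a flat family of curves, with
irreducible base, that sweeps out a dense subset of $X$.
\end{dfn}

Every curve through a very general point is moving. For an $n$-dimensional lc
Fano pair, bend and break \cite{MM} applied to a general complete intersection
curve gives $\lm(X,B)\le2n$.

The next statement is a numerical form of the negativity lemma.

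\begin{lem}\label{hodge}
Let $P,P'$ be nef $\Q$-divisors on a smooth variety of dimension $r$, with $P$
big. Suppose $P-P'\equiv G-N$, where $G,N\ge0$ have no common component and
$P^{r-1}\cdot N=0$. Then $N=0$.
\end{lem}
\begin{pf}
Suppose $N\neq0$ and let $A$ be ample. Take the largest $e$ with
$P^e\cdot A^{r-1-e}\cdot N>0$; then $e\le r-2$. The form
$Q(x,y)=x\cdot y\cdot P^e\cdot A^{r-2-e}$ satisfies
$$Q(P,P)>0,\qquad Q(P,N)=0,\qquad Q(N,N)=Q(N,G)+Q(N,P')\ge0 .$$
By the Hodge index theorem $Q$ is negative semidefinite on $P^\perp$. Hence $N$
lies in the radical of $Q$. This contradicts $Q(A,N)>0$.
\end{pf}

\subsection{Gaps}

\begin{dfn}
A polarized variety $(X,H)$ has {\bf gap} $\eps$ if $H\cdot C\ge\eps$ for every
curve $C\subset X$.
\end{dfn}

From now on $n$ and $\eps>0$ are fixed, and $t=\lceil 2n/\eps\rceil$. The
following argument is well known when $H$ is Cartier, see for instance \cite{BZ}.

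\begin{lem}\label{mmp}
Let $(X,H)$ have gap $\eps$. Let $\varphi:W\to X$ be a morphism from a smooth
variety of dimension at most $n$.
\begin{enumerate}
\item Let $(W,\Delta)$ be klt, $W\to Y$ a birational morphism, and $s>t$ rational.
Then $K_W+\Delta+sH$ has an ample model $W'$ over $Y$. The map $W'\to X$ is a
morphism and $(W',\Delta')$ is klt, where $\Delta'$ is the transform of $\Delta$.
The divisor $K_{W'}+\Delta'+tH$ is nef over $Y$, and it becomes nef after adding
$2nA$, for any ample Cartier divisor $A$ on $Y$.
\item If $\varphi$ is generically finite onto its image, then $K_W+tH$ is
pseudo-effective.
\end{enumerate}
\end{lem}
\begin{pf}
An extremal ray that is negative for $K+\Delta+tH$ is negative for $K+\Delta$. So
it contains a curve $C$ with $-(K+\Delta)\cdot C\le2n$ \cite{Ka}. Then
$H\cdot C<\eps$, hence $H\cdot C=0$.

(i) Since $H$ is semiample, \cite{BCHM} gives a terminating
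$(K+\Delta+sH)$-MMP over $Y$ and an ample model. By the above, all steps are
$H$-trivial, so the map to $X$ remains a morphism. On the minimal model
$K+\Delta+tH$ is nef over $Y$, because a negative ray would be $H$-trivial and
therefore negative for $K+\Delta+sH$. It follows that the curves contracted by
the map to $W'$ are $H$-trivial. So $W'\to X$ is a morphism and $(W',\Delta')$ is
klt. The last assertion follows from the same bound on lengths.

(ii) Otherwise a $(K_W+tH)$-MMP ends with a Mori fibre space \cite{BCHM}. All
its steps and the final ray are $H$-trivial, so $\varphi$ is not generically
finite.
\end{pf}

\subsection{Sequences}

A collection of varieties, subvarieties or morphisms is {\bf bounded} if its
members occur as fibres of one family of finite type. We use that subvarieties of
bounded dimension and degree in projective spaces are bounded, and that a bounded
collection has bounded resolutions.

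Sections 4 and 5 deal with a sequence of varieties $X^{(i)}$. We pass to
subsequences freely and usually drop the index. There, a {\bf constant} is a
number independent of $i$.

\subsection{Very general points}

Let $(X,H)$ be a polarized variety of dimension $e$ and let $x$ be a smooth
point. For $u\ge0$ let $\Bs_u(x)$ be the intersection of the supports of all
effective $D\sim_\Q H$ with $\mult_xD>u$; it is $X$ if there is no such $D$. The
{\bf successive minima} of Ambro and Ito are the values at a very general $x$ of
$$\sigma_j=\inf\{u\ge0\ :\ \operatorname{codim}_x\Bs_u(x)<j\},\qquad j=1,\dots,e.$$
One has $\sigma_1\ge\dots\ge\sigma_e>0$, and $\sigma_e$ is the Seshadri constant
of $H$ at $x$. We need three known results.

\begin{thm}\label{known}
Let $x$ be very general.
\begin{enumerate}
\item {\rm\cite[Theorem 3.1]{EKL}} Suppose that $H^k\cdot Z\ge(k\alpha)^k$ for
all $k\ge1$ and all $k$-dimensional subvarieties $Z$ not contained in some fixed
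countable union of proper closed subsets. Then $\sigma_e\ge\alpha$.
\item {\rm\cite{AI}} $H^e\le e!\,\sigma_1\cdots\sigma_e$.
\item {\rm(\cite[\S3]{AI}, based on \cite[Proposition 2.3]{EKL})} Let $Z$ be a
component of $\Bs_u(x)$ through $x$. Then $\mult_ZD\ge\mult_xD-u$ for every
effective $D\sim_\Q H$.
\end{enumerate}
\end{thm}

\begin{lem}\label{bir}
Fix $c,\eta>0$. Let $(S,L)$ be a polarized variety of dimension $e$, with
$1\le e\le n$, such that
\begin{enumerate}
\item every moving curve has $L$-degree at least $\eta$;
\item for each integer $m\ge1$ there is a $\Q$-Cartier $\Q$-divisor $D_m$ with
$D_m-mL$ nef and $K_S+\lceil D_m\rceil\preceq(m+c)L$.
\end{enumerate}
Then some resolution of $S$ carries a free divisor $A\preceq m_1L$ that defines a
birational morphism, where $m_1\geq1$ depends only on $n,c,\eta$. In particular
$L^e\ge m_1^{-n}$.
\end{lem}
\begin{pf}
Let $\sigma=\sigma_e$ and $m=\lfloor2n/\sigma\rfloor+1$. Then $D_m$ is ample, with
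Seshadri constant greater than $2n$ at very general points. Let $\mu$ be a log
resolution of $(S,D_m)$. By Kawamata--Viehweg vanishing on the blow-up of two very
general points, $|K+\lceil\mu^*D_m\rceil|$ separates them. Let $A$ be the free
part of this system on a higher resolution. Its push-forward to $S$ is
$\preceq(m+c)L$ by (ii). A general member of $|A|$ has no exceptional component,
so $A\preceq(m+c)L$.

It remains to bound $\sigma$ from below, and we may assume $\sigma\le1$. Apply
\ref{known}(i) with $\alpha=2\sigma$. It gives a subvariety $Z$ through a very
general point, of some dimension $k\ge1$, with $L^k\cdot Z<(2k\sigma)^k$. Cutting
the strict transform of $Z$ by $k-1$ very general members of $|A|$ gives a moving
curve. Therefore
$$\eta\le L\cdot A^{k-1}\cdot Z\le(m+c)^{k-1}L^k\cdot Z
\le(2n)^n(2n+1+c)^{n-1}\sigma .$$
\end{pf}

\section{Local case: points of indeterminacy}

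\subsection{Exceptional divisors}

We begin with a variant of the connectedness principle of Koll\'ar and Shokurov.

\begin{lem}\label{conn}
Let $(X,\Delta)$ be a pair of dimension $e$ with $\Delta\ge0$. Let $\pi:Y\to X$ be
a resolution and write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. Let $p\in Y$ be a point
such that
\begin{enumerate}
\item $\Delta_Y$ is effective near $p$ and $\mult_p\Delta_Y\ge e+1$;
\item $p$ is an isolated point of the intersection of $\pi^{-1}(\pi(p))$ with the
non-klt locus of $(Y,\Delta_Y)$.
\end{enumerate}
Then $p$ does not lie on an exceptional divisor.
\end{lem}
\begin{pf}
Let $P$ be the round-up of the negative part of $\Delta_Y$. It is effective,
exceptional, and misses $p$. Let $Z$ be the subscheme defined by the multiplier
ideal $\cJ=\cJ(Y,\Delta_Y+P)$. Relative Nadel vanishing gives
$R^1\pi_*(\cJ\otimes\cO_Y(P))=0$. Hence
$$\cO_X=\pi_*\cO_Y(P)\longrightarrow\pi_*\cO_Z(P)$$
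is onto. By (i), $\cJ\subset\fm_p^2$. By (ii), the Stein factorization of
$Z\to X$ is an isomorphism near $p$. Thus $\cO_X\to\cO_{Y,p}/\fm_p^2$ is onto, so
$\pi$ is unramified at $p$.
\end{pf}

\subsection{Rational maps}

\begin{thm}[Bounded resolution]\label{local}
Fix an integer $v$. Let $Y$ be smooth of dimension $r\le n$, with a very ample
divisor $A$. Let $\varphi:Y\dashrightarrow X$ be a rational map to a polarized
variety $(X,H)$ with gap $\eps$. Let $H_Y$ be the push-forward to $Y$ of the
pull-back of $H$ to a resolution of $\varphi$. Assume that
$$A^r\le v,\qquad H_Y\cdot A^{r-1}\le v .$$
Then $\varphi$ becomes a morphism on a smooth birational model $W\to Y$ that
belongs to a bounded family depending only on $n,\eps,v$.
\end{thm}

The proof takes four steps. In it, ``bounded'' means bounded in terms of
$n,\eps,v$.

Assume that $\varphi$ is not a morphism. Choose $N$ with $NH$ very ample; we have
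no control of $N$. Let $\fb$ be the base ideal of the linear system without fixed
components that $|NH|$ induces on $Y$. For a divisor $E$ over $Y$ put
$$\gamma_E=\tfrac1N\ord_E\fb,\qquad a_E=a(E,Y).$$
On any model where $\varphi$ is a morphism, $H\sim_\Q H_Y-\sum\gamma_EE$, with
$H_Y$ standing for its pull-back. The divisor $vA-H_Y$ is nef. Indeed, if $D$ is a
prime divisor of degree $d$ on $Y$, general projections $Y\to\PP^r$ show that
$|dA-D|$ is free. Put $s=2t+2$.

\begin{step}
There is a model $Y_1\to Y$ with reduced exceptional divisor $\Sigma$ such that
$\varphi$ is a morphism on $Y_1$, the pair $(Y_1,\Sigma)$ is lc, and
$$L=CA-\sum_{E\subset\Sigma}n_EE,\qquad n_E=s\gamma_E-a_E,$$
is ample for a bounded integer $C$. Moreover $n_E\ge a_E\geq1$.
\end{step}
\begin{pf}
This is a log canonical modification, as in \cite{OX}. Take a log resolution of
$\fb$ that is an isomorphism outside its zeros. The divisor $G=\sum\gamma_EE$ is
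supported on the whole exceptional divisor $\Sigma$. Choose a rational
$\eta\in(0,1)$ so small that $\Delta=\Sigma-\eta G\ge0$ and $A+\eta H_Y$ is ample.
Then $\Delta$ is klt and
$$K+\Delta+(s-\eta)H\sim_\Q K+\Sigma+sH\quad\text{over }Y.$$
Let $Y_1$ be the ample model given by \ref{mmp}(i). Since $H$ is pulled back from
$X$ on both models, the contraction is $(K+\Sigma)$-nonpositive. So $(Y_1,\Sigma)$
is lc. The same lemma shows that
$$M=K_{Y_1}+\Sigma+(t+1)H+(2n+1)A$$
is nef. Over $Y$ we have $M\equiv\sum(a_E-(t+1)\gamma_E)E$. The negativity lemma
gives $a_E\le(t+1)\gamma_E$, whence $n_E\ge a_E$.

Take a bounded $C$ for which $A'=(C-2n-2)A-K_Y-sH_Y$ is ample on $Y$. Then
\begin{equation}\label{L}
L\sim_\Q M+(t+1)H+A+A'.
\end{equation}
So $L-A$ is nef and is ample over $Y$. Hence $L$ is ample.
\end{pf}

\begin{step}
There is a bounded integer $a_0$ with $a_E\le a_0$ for all $E\subset\Sigma$.
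\end{step}
\begin{pf}
Let $S$ be the normalization of $E$ and write $(K_{Y_1}+\Sigma)|_S=K_S+\Theta$. By
adjunction \cite{Ko}, the pair $(S,\Theta)$ is lc and each coefficient of $\Theta$
is $1$ or $1-1/k$ with $k\ge1$ an integer. At a codimension one point with
coefficient $1-1/k$, no other component of $\Sigma$ passes, and $k$ times any Weil
divisor of $Y_1$ is Cartier. We check the hypotheses of \ref{bir} for $(S,L)$.

Let $\Gamma$ be a very general member of a covering family of curves on $S$. If
$S\to Y\times X$ does not contract $\Gamma$, then $A\cdot\Gamma\ge1$ or
$H\cdot\Gamma\ge\eps$. In both cases $L\cdot\Gamma\ge1$ by (\ref{L}). Otherwise
$\Gamma$ passes through a general point of a general fibre $\Phi$ of the Stein
factorization, and $L|_\Phi\sim_\Q K_\Phi+\Theta|_\Phi$. By
\cite[Theorem 1.3]{HMX} there is $m_0$, depending only on $n$, such that
$|\lfloor m_0(K_\Phi+\Theta|_\Phi)\rfloor|$ is birational. Then
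$L\cdot\Gamma\ge1/m_0$.

Given $m$, choose $m'\in[m,m+1]$ with $m'n_E$ an integer, which is possible as
$n_E\ge1$. The divisor
$$\lceil m'C\rceil A-m'\sum_{E'\subset\Sigma} n_{E'}E'$$
is $\Q$-Cartier and is integral outside $\Sigma-E$. Add a principal divisor to
remove $E$ from its support, and let $D_m$ be the restriction to $S$. The
description of $\Theta$ gives $\lceil D_m\rceil-D_m\le\Theta$. We have
$D_m\sim_\Q m'L+\theta A$ with $0\le\theta<1$. So $D_m-mL$ is nef and
$D_m\preceq(m+2)L$. Also $K_S+\Theta\preceq L$ by (\ref{L}). Thus
$K_S+\lceil D_m\rceil\preceq(m+3)L$.

Now \ref{bir} gives $L^{r-1}\cdot E\ge m_1^{-n}$ with $m_1$ bounded. Since $L$ and
$A$ are nef and $CA-L\ge0$, we get
$$m_1^{-n}\sum n_E\le(CA-L)\cdot L^{r-1}\le(CA)^r .$$
As $a_E\le n_E$, this is the required bound.
\end{pf}

The next task is to replace $\fb$ by an ideal that varies in a bounded family.
Put $k=4sa_0$ and $\cJ=\cJ(Y,\fb^{k/N})$. For a divisor $E$ over $Y$ set
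$\theta_E=\gamma_E-\frac1k\ord_E\cJ$. Then
\begin{equation}\label{theta}
0\le\theta_E\le a_E/k .
\end{equation}
The upper bound comes from the definition of $\cJ$. The lower bound holds because
subadditivity gives $\fb^k\subset\cJ(\fb^k)\subset\cJ^N$.

Since $(Y_1,\Delta)$ is klt, $Y_1$ has a small $\Q$-factorialization $Y_2$. Let
$U$ be a log resolution of $\fb$ and $\cJ$ that dominates $Y_2$. Put
$$\Delta'=\sum_{E\subset U}\min(s\theta_E,\tfrac12)\,E .$$
This divisor is exceptional over $Y$. Let $Y_3$ be the ample model of
$K_U+\Delta'+sH$ over $Y$. By \ref{mmp}(i), $\varphi$ is a morphism on $Y_3$.

\begin{step}
Every prime divisor $E$ on $Y_3$ has $a_E\le2a_0$.
\end{step}
\begin{pf}
On a common resolution, let $N_2$ and $N_3$ be the pull-backs of $K+\Delta'+sH$
from $Y_2$ and $Y_3$. The divisor $N_3$ is nef over $Y_2$ and is at most the
pull-back of $K_U+\Delta'+sH$. So $N_2-N_3$ has effective push-forward to $Y_2$,
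and the negativity lemma gives $N_2\ge N_3$. Comparing coefficients of $E$ yields
$a(E,Y_2,\Delta')\le1$.

On $Y_2$ we have $\Delta'\le\frac12\Sigma$. By Step 2,
\begin{align*}
a_E&=a(E,Y_2,\Sigma)+\ord_E\Bigl(\sum_{E'\subset\Sigma}a_{E'}E'\Bigr)\\
&\le2a_0\bigl(a(E,Y_2,\Sigma)+\tfrac12\ord_E\Sigma\bigr)
\le2a_0\,a(E,Y_2,\Delta')\le2a_0 .
\end{align*}
\end{pf}

\begin{step}
The morphisms $Y_3\to Y$ are bounded, and \ref{local} holds.
\end{step}
\begin{pf}
Write $\cJ\cO_U=\cO_U(-G_\cJ)$ and put
$$D_1=K_U+\Delta'-s\sum\gamma_EE,\qquad D_2=K_U-\tfrac skG_\cJ .$$
Then $D_2-D_1=\sum s\theta_EE-\Delta'\ge0$. By (\ref{theta}) and Step 3, each
divisor of $Y_3$ has $s\theta_E\le\frac12$. So $D_2-D_1$ is exceptional over
$Y_3$. Hence $Y_3$, the ample model of $D_1$ over $Y$, is also the ample model of
$D_2$. The latter does not depend on the log resolution of $\cJ$, so it is
determined by $Y$, $\cJ$ and $s/k$.

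By Nadel vanishing and Castelnuovo--Mumford regularity,
$\cJ\otimes\cO_Y(K_Y+(kv+n+1)A)$ is globally generated. Therefore the pairs
$(Y,\cJ)$ are bounded. Over the generic point of a component of the parameter
space, take a log resolution of $\cJ$ and the ample model of $D_2$. This model
exists by \cite{BCHM}, because $-G_\cJ$ is free over $Y$. Both spread out, and
over a dense open set they give the corresponding models of the fibres. Noetherian
induction shows that the morphisms $Y_3\to Y$ are bounded. Take for $W$ bounded
resolutions of the $Y_3$.
\end{pf}

\section{Special fibrations}

\noindent{\bf Set-up.} In this section $(X,H)$ runs through a sequence of
$n$-dimensional polarized varieties. Each has a moving curve of degree at most a
constant $d$.

\medskip
The idea that a large jump in local positivity produces a fibration is due to
Nakamaye and to Hwang and Keum \cite{HK}; see also \cite{AI}. We need the
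following form of it.

\begin{thm}[Fibres of bounded degree]\label{fib}
After passing to a subsequence there are an integer $r\geq1$ and rational maps
$f:X\dashrightarrow V$, whose very general fibre has irreducible closure $\bar F$
of dimension $r$, such that:
\begin{enumerate}
\item $H^r\cdot\bar F$ is at most a constant;
\item every curve of degree at most $d$ through a very general point of $\bar F$
lies in $\bar F$;
\item if $r<n$, there is a linear system $\Lambda\subset|NH|$, for some $N$, whose
base locus has $\bar F$ as a component and whose multiplicity along $\bar F$ is at
least $N\lambda$. Here $\lambda=\lambda^{(i)}\to\infty$.
\end{enumerate}
\end{thm}
\begin{pf}
We may assume that $\sigma_1,\dots,\sigma_q$ tend to infinity and that
$\sigma_{q+1},\dots,\sigma_n$ are less than a constant $\tau>d$. Put $r=n-q$. Then
$r\ge1$, because $\sigma_n\le d$. If $q=0$, take $\bar F=X$ and use
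\ref{known}(ii).

Assume $q>0$ and $\sigma_q>2\tau+2$. For very general $x$ and
$\tau\le u<\sigma_q$, the set $\Bs_u(x)$ has dimension $r$ at $x$. Let $Z$ be an
$r$-dimensional component of $\Bs_\tau(x)$ through $x$. It is then a component of
$\Bs_u(x)$ for all these $u$.

The set $\Bs_{\sigma_j-1}(x)$ has codimension at least $j$ at $x$. So we can
choose, one after another, effective divisors $D_1,\dots,D_q\sim_\Q H$ that meet
properly at $x$ and have $\mult_xD_j>\sigma_j-1$. By \ref{known}(iii),
$\mult_ZD_j\ge\sigma_j-1-\tau\ge\sigma_j/2$. Thus $Z$ is a component of their
intersection. B\'ezout's inequality and \ref{known}(ii) give
$$(H^r\cdot Z)\prod_{j\le q}\frac{\sigma_j}2\ \le\ H^n\ \le\
n!\,\tau^r\prod_{j\le q}\sigma_j .$$
Hence $H^r\cdot Z\le2^n\,n!\,\tau^r$.

Let $y$ be a very general point of $Z$. Since $x\in Z$, it is also very general in
$X$. By \ref{known}(iii), a divisor $D\sim_\Q H$ with $\mult_xD>2\tau$ has
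$\mult_yD>\tau$. So $\Bs_\tau(y)\subset\Bs_{2\tau}(x)$. Near $y$ the right side is
$Z$, and the left side has dimension $r$. Therefore $Z$ is the only component of
$\Bs_\tau(y)$ through $y$.

For very general $y\in X$, the sets $\Bs_\tau(y)$ are the fibres of one closed
subset of $X\times X$, obtained by making the construction over the generic point.
So for every very general $y$ there is just one component through $y$. Sending $y$
to it defines a rational map $f$ to a Chow variety. We have seen that $f$ is
constant on $Z$. Every point lies on its own component, so the fibre of $f$
through $x$ has closure $\bar F=Z$. This proves (i).

A curve of degree at most $d<\tau$ through $y$ lies in $\Bs_\tau(y)$, which gives
(ii). For (iii) put $u=\sigma_q-1$, and let $\Lambda$ consist of the members of
$|NH|$ with multiplicity greater than $Nu$ at $x$. For sufficiently divisible $N$
its base locus is $\Bs_u(x)$. By \ref{known}(iii) we can take $\lambda=u-\tau$.
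\end{pf}

\section{Global case}

In this section $I\subset[0,1]\cap\Q$ is a DCC set containing $1$, and $b$ is its
smallest positive element.

\begin{thm}[Boundedness of the fibres]\label{global}
Let $(X,B)$ run through a sequence of $n$-dimensional lc Fano pairs with
coefficients in $I$ and gap $\eps$, and let $d\ge2n$. Pass to a subsequence as in
\ref{fib}, and let $F$ be the normalization of a very general $\bar F$. Then, for
all but finitely many members of the sequence:
\begin{enumerate}
\item there are a resolution $\psi:W\to F$, a very ample divisor $A$ on $W$ and a
constant $C$ with $A\preceq CH$, $A^r\le C$ and $H\cdot A^{r-1}\le C$;
\item there is an lc pair $(F,B_F)$ with $K_F+B_F\sim_\Q-H$ whose nonzero
coefficients lie in $I\cup[1-\delta,1]$, where $\delta=\delta^{(i)}\to0$;
\item the strict transform of the support of $B_F$, together with all
$\psi$-exceptional divisors, has $A$-degree at most a constant.
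\end{enumerate}
\end{thm}

\setcounter{step}{0}
\begin{step}
Assertion (i) holds.
\end{step}
\begin{pf}
By \ref{mmp}(ii), $K+(t+1)H$ is big on a resolution of $X$. Pushing forward gives
$B\preceq tH$. Put $D_m=-m(K_X+B)$. Then $\lceil D_m\rceil-D_m\le B/b$, so
$$K_X+\lceil D_m\rceil\preceq(m+t/b)H .$$
By \ref{bir} there is a birational free divisor $\preceq m_1H$ on a resolution of
$X$, with $m_1$ a constant. It maps $F$ birationally onto a variety of degree at
most $m_1^r\,H^r\cdot\bar F$, which is bounded by \ref{fib}(i).

Take bounded resolutions $Y_0$ of these varieties. They have very ample divisors
$A_0$ such that $A_0\preceq C_0H$ on a common resolution of $Y_0$ and $F$, with
$C_0$ a constant. Both divisors are nef there, so $A_0^r$ and $H\cdot A_0^{r-1}$
are bounded.

Apply \ref{local} to $Y_0\dashrightarrow X$. We get bounded morphisms $W\to Y_0$
such that $W$ maps to $X$, and hence to $F$. By boundedness, $W$ has a very ample
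divisor $A$ that is $\preceq$ a constant multiple of $A_0$. So $A$ is $\preceq$ a
constant multiple of $H$, and the two degree bounds follow from \ref{fib}(i).
\end{pf}

\begin{step}
Assertion (ii) holds.
\end{step}
\begin{pf}
If $r=n$, take $B_F=B$. Otherwise let $\pi:Y\to X$ be a log resolution of $(X,B)$
on which $f$ is a morphism, and write $K_Y+B_Y=\pi^*(K_X+B)$. For each exceptional
divisor $E$ put $a'_E=\min(1,a(E,X,B))$. Choose an effective $\Q$-Cartier divisor
$\Theta_E$ on $X$ with $a(E,X,B+\Theta_E)=a'_E$. We make these choices before
choosing the fibre.

Let $F_Y$ be the smooth fibre of $Y\to V$ corresponding to $F$. Let $B_F$ be the
push-forward of $B_Y|_{F_Y}$ to $F$. Then $K_F+B_F\sim_\Q-H$, and its pull-back is
$K_{F_Y}+B_Y|_{F_Y}$. A nonzero coefficient of $B_F$ is either a coefficient of
$B$, or equals $1-a(E,X,B)$ for an exceptional divisor $E$ such that some
component $T$ of $E\cap F_Y$ is not contracted in $F$.

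Fix such $E$ and $T$. Take $\Lambda\subset|NH|$ and $\lambda$ from \ref{fib}(iii),
and put $\kappa=(n+1)/\lambda$. We claim that
$$a'_E\le\kappa C .$$
Since $\kappa\to0$, the claim gives (ii) with $\delta=\kappa C$. In particular
$B_F$ is effective once $\delta<1$.

Suppose that $a'_E>\kappa C$, and let $p$ be a general point of $T$. Near $p$ the
varieties $F_Y$, $F$ and $W$ are isomorphic. So by (i), every effective
$\Q$-divisor $\sim_\Q H$ on $F_Y$ has multiplicity at most $C$ at $p$.

Let $D\sim_\Q\kappa H$ be $\kappa/N$ times the average of many general members of
$\Lambda$, and put $\Delta=B+\Theta_E+D$. Near $p$ the crepant boundary is
$$\Delta_Y=(1-a'_E)E+\pi^*D .$$
Its multiplicity at $p$ is at least $\kappa\lambda=n+1$. Its non-klt locus near
$p$ is that of $(1-a'_E)E$ together with the linear system $\pi^*\Lambda$ taken
with weight $\kappa/N$, see \cite[\S9.2]{La}. By \ref{conn} this locus contains a
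curve $\gamma\ni p$ contracted by $\pi$.

The curve $\gamma$ is not in $F_Y$, because $F_Y\to X$ is quasi-finite at $p$. So
$f(\gamma)$ is a curve through $f(p)$. Let $p'$ be a general point of $\gamma$ and
let $F'$ be the fibre through it. These fibres sweep out an $(r+1)$-fold that
contains $F_Y$. Since $\bar F$ is a component of the base locus of $\Lambda$, some
$D_1\in\pi^*\Lambda$ does not contain $F'$.

As $p'$ tends to $p$ along a branch of $\gamma$, the divisor $D_1|_{F'}$ has a
limit in $|NH|_{F_Y}|$. Upper semicontinuity of multiplicity gives
$\mult_{p'}(D_1|_{F'})\le NC$. Hence
$$\mult_{p'}\Bigl((1-a'_E)E|_{F'}+\frac\kappa ND_1|_{F'}\Bigr)
\le1-a'_E+\kappa C<1 .$$
So this divisor on $F'$ is klt at $p'$. By the restriction theorem for multiplier
ideals, $p'$ is not in the non-klt locus on $Y$. This contradicts the choice of
$\gamma$.
\end{pf}

\begin{step}
Assertion (iii) holds.
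\end{step}
\begin{pf}
We may assume $\delta\le1/2$. Let $B'$ be the strict transform of $B_F$ on $W$. By
\ref{mmp}(ii), $K_W+(t+1)H$ is big. So $B_F\preceq tH$ on $F$, and $B'\preceq tH$
on $W$. The coefficients of $B'$ are at least $\min(b,1/2)$. Thus its support has
bounded degree.

Let $E_j$ be the $\psi$-exceptional divisors and $a_j=a(E_j,F,B_F)$. Write
$CH\sim_\Q A+R$ with $R\ge0$. We claim that
$$a_j\le(r+1)\ord_{E_j}R .$$
Suppose not. Then $1-a_j+(r+1)\ord_{E_j}R<1$. Choose an effective $\Q$-Cartier
divisor $\Theta$ on $F$, possibly zero, such that
$$c=1-a_j+(r+1)\ord_{E_j}R+\ord_{E_j}\Theta\in[0,1).$$
Let $p\in E_j$ be general. Let $G$ be $r+1$ times the average of many general
members of $|A|$ through $p$. The divisor $(r+1)R+G\sim_\Q(r+1)CH$ is the
pull-back of an effective $\Q$-Cartier divisor $D$ on $F$. Near $p$, the crepant
boundary of $(F,B_F+\Theta+D)$ is $cE_j+G$. It has multiplicity at least $r+1$ at
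$p$ and is klt at the other nearby points. This contradicts \ref{conn}.

It follows that $\sum a_jE_j\le(r+1)R$ has bounded degree. So does
$$\sum E_j\ \sim_\Q\ -K_W-H-B'+\sum a_jE_j ,$$
since the pairs $(W,A)$ are bounded. This finishes the proof of \ref{global}.
\end{pf}

\begin{thm}[Ascending chain condition for moving curves]\label{acc}
Fix $n,\eps,d$ and $I$. Let $(X,B)$ range over the $n$-dimensional lc Fano pairs
with coefficients in $I$ and $l(X,B)\ge\eps$. Let $\Gamma$ range over the moving
curves on $X$ with $-(K_X+B)\cdot\Gamma\le d$. Then the numbers
$-(K_X+B)\cdot\Gamma$ satisfy the ACC. In particular, so do the numbers
$\lm(X,B)$.
\end{thm}

We may enlarge $d$, so let $d\ge 2n$. Suppose that the numbers
$H^{(i)}\cdot\Gamma^{(i)}\le d$ strictly increase, and apply \ref{global}.

\setcounter{step}{0}
\begin{step}
We may assume that the varieties $W^{(i)}$, with their boundaries and curves, are
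fibres of one family.
\end{step}
\begin{pf}
On $W$ write
$$-H\sim_\Q K_W+\sum b_kB_k+\sum e_jE_j,$$
where $\sum b_kB_k=B'$ and $e_j=1-a_j$. By \ref{fib}(ii) we can replace $\Gamma$
by a curve of the same degree that lies in $\bar F$ and passes through a very
general point of it. Denote its strict transform on $W$ by $\Gamma$ again. It is
not contained in any $B_k$ or $E_j$, nor in the support of $R$. So
$A\cdot\Gamma\le Cd$.

By \ref{global}, the collections $(W,B_k,E_j,\Gamma)$ are bounded. Pass to a
subsequence so that they are fibres of one family with irreducible base, in which
the $W$ are smooth and the $B_k$, $E_j$, $\Gamma$ are flat with integral fibres.
Then the intersection numbers of $K_W$, $B_k$, $E_j$ and $\Gamma$ are the same on
all fibres.

For each $k$, the sequence $b_k^{(i)}$ has a subsequence that either lies in $I$
or tends to $1$ while staying at most $1$. So we may also assume that every
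sequence $b_k^{(i)}$ is nondecreasing.
\end{pf}

\begin{step}
We have $H^{(1)}\cdot\Gamma^{(1)}\ge H^{(2)}\cdot\Gamma^{(2)}$, and \ref{acc}
holds.
\end{step}
\begin{pf}
On a very general fibre of the family put
$$P_i=-\Bigl(K_W+\sum b_k^{(i)}B_k+\sum e_j^{(i)}E_j\Bigr),\qquad i=1,2 .$$
The divisor $P_i$ is nef on $W^{(i)}$, so it is nef on the very general fibre.
Computing on $W^{(1)}$ gives $P_1^r>0$ and $P_1^{r-1}\cdot E_j=0$ for all $j$. In
the difference
$$P_1-P_2=\sum\bigl(b_k^{(2)}-b_k^{(1)}\bigr)B_k
+\sum\bigl(e_j^{(2)}-e_j^{(1)}\bigr)E_j$$
only the $E_j$ can have negative coefficients. By \ref{hodge}, none does. Since
$B_k\cdot\Gamma\ge0$ and $E_j\cdot\Gamma\ge0$, we get
$P_1\cdot\Gamma\ge P_2\cdot\Gamma$. This contradicts the assumption that the
degrees increase. The assertion about $\lm$ follows because $\lm\le2n$.
\end{pf}

\begin{cor}\label{lengths}
Fix $n$, $I$ and a positive integer $N$. Consider the $n$-dimensional lc Fano
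pairs with coefficients in $I$ for which $N\,\lm(X,B)/l(X,B)$ is an integer. Their
lengths $l(X,B)$ satisfy the ACC.
\end{cor}
\begin{pf}
In a strictly increasing sequence all lengths are at least the first one; call it
$\eps$. The ratios $\lm/l$ lie in the finite set
$\frac1N\mathbb Z\cap[1,2n/\eps]$. Pass to a subsequence on which the ratio is
constant. Then the numbers $\lm$ strictly increase, contrary to \ref{acc}.
\end{pf}

\begin{cor}\label{rays}
Fix $n$ and $I$. Consider the $n$-dimensional lc pairs $(X,B)$ with coefficients
in $I$, and their $(K_X+B)$-negative extremal rays whose length is attained by a
moving curve. These lengths satisfy the ACC.
\end{cor}
\begin{pf}
The contraction of such a ray \cite{Fu} is of fibre type. A very general fibre is
an lc Fano pair of dimension at most $n$ with coefficients in $I$. For this pair
both $l$ and $\lm$ equal the length of the ray. Apply \ref{lengths} with $N=1$.
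\end{pf}

We close with two examples. The first concerns the bound $l\ge\eps$ in \ref{acc}.
The second concerns the hypotheses on moving curves in \ref{lengths} and
\ref{rays}.

\begin{exa}\label{ex1}
Let $X=\PP(1,m-2,m)$ with $m\ge5$ odd, and $B=0$. A curve of weighted degree $k$
has anticanonical degree $k(2m-1)/(m(m-2))$. The smallest weighted degree of a
moving curve is $m-2$. So $\lm=2-1/m$ strictly increases, while $l\to0$.
\end{exa}

\begin{exa}\label{ex2}
On the ruled surface $\mathbb F_1$ let $E$ be the $(-1)$-curve and $\Gamma$ a
fibre. For $m\ge2$ put $B=(1-1/m)E+\Gamma$. These are lc Fano pairs with
coefficients in a DCC set. The curve $E$ computes $l=1-1/m$, which strictly
increases. The fibres compute $\lm=1+1/m$, which decreases, in agreement with
\ref{acc}.
\end{exa}

\end{document}
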